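# Trapped unitary two-component Fermi gases: variational finite-range energies with range errors of high order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basis set calculations for the trapped unitary Fermi gas use interactions of finite range and extrapolate the range to zero. The correction scheme of Yin and Blume leaves an error of third order in the range, and its energies are not variational. For every particle number, we construct bounded short-range interactions whose energy levels are upper bounds to the *zero-range* levels. With finite-rank terms acting on at most $K$ particles and a Gaussian repulsion, the error at range $b$ is $O(b^p)$ for every $p<2E_{>K}-5$. Here $E_{>K}$ is the lowest trap energy, in oscillator units, of a subsystem with both spins and more than $K$ particles. For $K=3$, only closed-form two- and three-body solutions enter, and the known four-body energy gives the limiting order $5.018$. In general the limiting order is at least $2K-3$. No extrapolation and no range derivatives are needed.

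## I. Introduction

At infinite scattering length, a contact interaction introduces no length scale. The energies of a harmonically trapped two-component Fermi gas are then pure numbers times $\hbar\omega$, and they serve as benchmarks for many-body methods. The wave function diverges whenever two unlike atoms meet, so most calculations replace the contact interaction by a regular one.

Yin and Blume [1] used explicitly correlated Gaussians (ECG) and a potential of range $r_0$ to treat up to ten particles. By subtracting the first two Taylor terms in $r_0$, they reduced the range error to $O(r_0^3)$. This extended an earlier correction based on the virial theorem [2]. The scheme has two limitations. As noted in Ref. [1], the extrapolated energies are not upper bounds. Moreover, the energy generically contains a three-body term proportional to $r_0^{3.545}$ [3], which no finite Taylor subtraction cancels.

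Other approaches address parts of this problem. Tuned lattice actions remove several two-body corrections, with the remaining error estimated by power counting [4]. Diffusion Monte Carlo can be run at zero range [5], but retains a fixed-node error. Transcorrelation removes the divergence at the price of a non-Hermitian Hamiltonian [6]. Goto recently proved that the zero-range model is stable for all particle numbers [7]. None of these works gives a regular Hamiltonian with both a variational bound and a proven convergence rate.

Here, we construct such a Hamiltonian and show that its range error can be pushed beyond the three-body term. We apply short-range unitary reflections to pairs, triples, and so on, which move the leading short-distance solutions away from the coincidence point. Short-range unitary transformations are an old tool in nuclear physics [8], and finite-rank removal of cusps underlies the projector augmented-wave method [9]. The link between trap energies and short-distance exponents is also known [10,11]. What is new is the nested construction, its variational property, and the $N$-body error estimate.

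Section II defines the zero-range model and the finite-range Hamiltonian. Section III states and proves the result, and Sec. IV concludes. Two auxiliary estimates are proved in the appendices.

## II. Theoretical framework

### Zero-range model

We consider $N=N_1+N_2$ equal-mass fermions with positions $\vec x_i$ and use oscillator units. The non-interacting Hamiltonian is $H_{\rm ni}=-\frac12\nabla^2+V_{\rm tr}$, with $V_{\rm tr}=\frac12\sum_i\vec x_i^{\,2}$. We write $\lesssim$ for inequalities up to constants that do not depend on the ranges.

A *contact* is a configuration with $r_{ij}=0$ for unlike particles $i,j$. Let $\mathcal D$ be the space of antisymmetric, compactly supported functions with two properties:

- They vanish near configurations in which one particle takes part in two contacts.
- Near any other configuration they have the form $f/\prod r_{ij}$, where $f$ is smooth and the product runs over the pairs in contact there.

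These functions obey the Bethe–Peierls condition at unitarity. We set $Q[\Psi]=\int\Psi^*H_{\rm ni}\Psi$, taken as a principal value away from the contacts. If $\Psi=f/\prod r_{ij}$ on its whole support, then

$$Q[\Psi]=\int\Big[\frac{|\nabla f|^2}{2\prod r_{ij}^2}+V_{\rm tr}|\Psi|^2\Big].$$

Hence $Q$ is local and obeys the localization formula

$$Q[\Psi]=\sum_\beta Q[\chi_\beta\Psi]-\frac12\int\sum_\beta|\nabla\chi_\beta|^2|\Psi|^2,\qquad \sum_\beta\chi_\beta^2=1. \tag{1}$$

The zero-range Hamiltonian $H$ is the Friedrichs operator of $Q$, so it has no three-body parameter. Its form domain contains all *regular* states, meaning those with finite $\langle H_{\rm ni}\rangle$, and $Q=\langle H_{\rm ni}\rangle$ on them. Appendix A shows that $H$ has discrete spectrum $E_1\le E_2\le\cdots$ and that

$$E_1\ge N. \tag{2}$$

### Clusters

A *cluster* $C$ is a set of particles containing both spins. We denote its size by $|C|$, its center of mass by $\vec X_C$, and its hyperradius by $\rho_C$, where $\rho_C^2=\sum_{i\in C}|\vec x_i-\vec X_C|^2$. Let $H_C$ be its relative zero-range Hamiltonian.

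By scale invariance, $H_C$ separates into hyperangular channels $\Phi_s$ [10]. After extracting the factor $\rho^{-(3|C|-5)/2}$, the radial measure is $\rho\,d\rho$ and

$$H_C=-\frac12\Big(\partial_\rho^2+\frac1\rho\partial_\rho\Big)+\frac{s^2}{2\rho^2}+\frac{\rho^2}{2}, \tag{3}$$

with solutions behaving as $\rho^s$ at the origin. Pairs have $s=-1/2$ in the $s$ wave and $s=l+1/2$ for $l\ge1$. The ground state energy $E_C$ of the cluster, including its center of mass, is the smallest $s$ plus $5/2$. For $2\le K<N$ we define

$$\sigma_K=\min_{|C|>K}E_C-\tfrac52\;\ge\;K-\tfrac32, \tag{4}$$

where the inequality follows from Eq. (2). For $m>0$, let

$$Y_C^m={\rm span}\{\rho^{s+2i}\Phi_s:\ i=0,1,\dots,\ s+2i<m\}.$$

This space is finite dimensional. For $|C|>K$ and $m=\sigma_K$, it is $\{0\}$.

For a family $\mathcal F$ of disjoint clusters, let $\tilde H_{\mathcal F}=\sum_{C\in\mathcal F}H_C+H_{\rm rest}$. This operator is obtained from $H$ by dropping all interactions between a cluster and particles outside it. It acts on functions that are antisymmetric within each cluster and among the remaining particles. Its terms commute and are nonnegative. Its form agrees with $Q$ on functions supported away from the dropped contacts. For a single cluster we write $\tilde H_C$.

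### Finite-rank reflections

Fix $C$, a cutoff $m$ and a radius $B$, and work on the ball $\rho<B$. Let $\zeta(\rho)\in[0,1]$ be smooth, equal to 1 for $\rho\le B/4$ and to 0 for $\rho\ge B/2$. In each channel, choose a linear map $T$ from $Y_C^m$ to smooth radial functions supported in $B/2<\rho<B$, such that

$$\langle y,Ty'\rangle=0,\qquad \langle Ty,Ty'\rangle=\langle y,(2\zeta-\zeta^2)y'\rangle \qquad (y,y'\in Y_C^m).$$

Such a map is obtained by Gram–Schmidt orthogonalization. We use the same $T$ for degenerate channels, and obtain all radii from $B=1$ by dilation.

Let $P_C$ be the orthogonal projector onto the functions $w_y=\zeta y-Ty$, and set $U_C=1-2P_C$. Since $\langle w_y,w_{y'}\rangle=2\langle w_y,y'\rangle$, we have $P_Cy=w_y/2$. Therefore

$$U_Cy=(1-\zeta)y+Ty=0\qquad\text{for }\rho<B/4. \tag{5}$$

The operator $U_C$ is unitary, equals its inverse, and acts as the identity for $\rho>B$. In each channel, $w_y$ is $\rho^s$ times a smooth function of $\rho^2$, so $\|H_C^iP_C\|\lesssim B^{-2i}$ for $B\le1$. It follows that

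$$v_C=U_CH_CU_C-H_C \tag{6}$$

is a finite-rank operator supported in $\rho<B$, with $\|v_C\|\lesssim B^{-2}$.

### Finite-range Hamiltonian

Choose a range $b$ and a ratio $q\le1/(20\sqrt N)$, and define

$$B_k=b\,q^{-2(k-2)},\qquad a_k=qB_k\qquad(2\le k\le K+1).$$

Thus $B_k=qa_{k+1}$. Clusters of size $k\le K$ are given reflections with radius $B_k$ and a cutoff $m_k$.

To combine these reflections, consider a configuration in which all $(k+1)$-clusters have $\rho\ge a_{k+1}/2$. Its *cell* is the set of configurations reached by varying the internal coordinates of all $k$-clusters with $\rho_C<B_k$, each within its ball. Such a variation has length at most $\sqrt{2N}B_k$. Throughout the cell, therefore, all $(k+1)$-clusters have $\rho\ge10B_k$. The identity

$$\rho_{C\cup\{j\}}^2=\rho_C^2+\frac{k}{k+1}|\vec x_j-\vec X_C|^2$$

then shows that any $k$-cluster with $\rho_C<2B_k$ is *isolated*: its members are farther than $7B_k$ from all other particles. In particular, these clusters are disjoint, and the family with $\rho_C<B_k$ is constant on the cell.

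On each cell, we define $\mathcal U_k$ as the tensor product of the $U_C$ of this family. Then $\mathcal U_k$ is unitary on the union of the cells and $\mathcal U_k^2=1$. It commutes with permutations of like particles, rotations and parity.

Let $\Omega$ be the region where $\rho_C\ge a_{|C|}$ for all clusters with $3\le|C|\le K+1$. On functions supported in $\Omega$, the map

$$J=\mathcal U_K\cdots\mathcal U_3\,\mathcal U_2$$

is well defined and isometric, because the displacements at lower levels are much smaller than $a_{k+1}/2$.

For a cluster $D$ of size $k\le K$, let $J_D$ be the product $\mathcal U_{k-1}\cdots\mathcal U_2$ for the particles of $D$ alone. It is applied after restricting to the region where $\rho_C\ge a_{|C|}$ for all $C\subseteq D$ with $|C|\ge3$. For pairs, $J_D=1$. Our Hamiltonian is

$$H_b=H_{\rm ni}+V+W+\frac{M^2}{\Lambda}, \tag{7}$$

where

$$V=\sum_{2\le|D|\le K}J_D^\dagger v_DJ_D,\qquad M=\sum_{2\le|D|\le K}\|v_D\|,$$

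$$W=3\Lambda\sum_{3\le|C|\le K+1}\exp\Big(1-\frac{\rho_C^2}{4a_{|C|}^2}\Big),$$

and $\Lambda\ge b^{-2}$ is a parameter. All interactions are bounded, and no boundary condition is imposed at the contacts. Each term of $V$ has finite rank in the relative coordinates of $D$ and vanishes for $\rho_D\ge2B_{|D|}$. We denote the levels of $H_b$ by $E_n(b)$.

## III. Results

**Theorem.** *Let $N_1,N_2\ge1$ and $2\le K<N$.*

*(a) For all parameters allowed in Sec. II and all $n$,*

$$E_n(b)\ge\min(E_n,\Lambda).$$

*(b) Let $0<p<2\sigma_K$. For every sufficiently small $\epsilon>0$, there is an $m$ with the following property. Set $q=b^\epsilon$, $\Lambda=b^{-p-4}$, $m_K=\sigma_K$, and $m_k=m$ for $k<K$. Then, for each $n$ and all sufficiently small $b$,*

$$0\le E_n(b)-E_n\le c\,b^p, \tag{8}$$

*where $c$ does not depend on $b$. Both statements also hold within each sector of angular momentum and parity.*

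By part (a), every Ritz energy of $H_b$ below $\Lambda$ is an upper bound to the corresponding zero-range energy. In part (b), all interaction ranges lie between $b$ and $b^{1-(2K-2)\epsilon}$. The limiting order is thus the same whether the smallest or the largest range is used to measure it.

Table I compares the orders. Its numerical entries use Eq. (2) for large clusters and published energies for small ones. These are $E_{(2,1)}=4.2727$ [11], $E_{(2,2)}=5.0091(4)$ [1], $E_{(3,1)}=6.582$ [12], and five-body energies above 7 [1,12]. The theorem itself and the last row use no numerical input.

**Table I.** Limiting order of the range error for $N_1,N_2\ge2$. For $H_b$, every smaller order is attained.

| Scheme | Order | Upper bound to zero-range energy |
|---|---|---|
| Ref. [1], one range derivative | 2 | no |
| Ref. [1], two range derivatives | 3 | no |
| $H_b$, $K=2$ | 3.545 | yes |
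| $H_b$, $K=3$ | 5.018 | yes |
| $H_b$, $K=4$ | at least 7 | yes |
| $H_b$, any $K<N$ | at least $2K-3$ | yes |

For $K=3$, only the three-body channels with $s<2.509$ enter. These are $s=1.7727$ with $L=1$ and $s=2.1662$ with $L=0$, whose hyperangular functions are known in closed form [11]. Each three-body term of $V$ then has rank at most eight.

### The variational bound

**Lemma 1.** *Let $g$ be in the form domain of $H$ and supported where all $(k+1)$-clusters have $\rho\ge a_{k+1}/2$. Then $\mathcal U_kg$ is in the form domain, and*

$$Q[\mathcal U_kg]=Q[g]+\langle g,vg\rangle,\qquad v=\sum_{|C|=k}v_C. \tag{9}$$

*If also $g$ is in the domain of $H^j$ and $B_k\le1$, then*

$$\|H^j\mathcal U_kg\|\lesssim\sum_{i=0}^jB_k^{-2(j-i)}\|H^ig\|. \tag{10}$$

*Proof.* Let $\theta(\rho)$ be smooth, equal to 0 for $\rho\le B_k$ and to $\pi/2$ for $\rho\ge2B_k$. For each family $\mathcal F$ of $k$-clusters, put

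$$\chi_{\mathcal F}=\prod_{C\in\mathcal F}\cos\theta(\rho_C)\prod_{C\notin\mathcal F}\sin\theta(\rho_C).$$

Then $\sum\chi_{\mathcal F}^2=1$ and $\sum|\nabla\chi_{\mathcal F}|^2=\sum_C\theta'(\rho_C)^2$. By isolation, each $\chi_{\mathcal F}$ and the latter sum are constant on cells. The localization error in Eq. (1) is therefore the same for $g$ and $\mathcal U_kg$.

On the cells where $\chi_{\mathcal F}\ne0$, the clusters of $\mathcal F$ are isolated and $\mathcal U_k=\bigotimes_{C\in\mathcal F}U_C$. There $Q$ is the form of $\tilde H_{\mathcal F}$, and conjugation adds $\sum_{C\in\mathcal F}v_C$ by Eq. (6). Summing over $\mathcal F$ gives Eq. (9).

By locality, Eq. (9) implies $H\mathcal U_kg=\mathcal U_k(H+v)g$. Isolation also gives

$$Hvg=vHg+\sum_C[H_C,v_C]g.$$

The $i$-fold commutator of $H_C$ with $v_C$ has finite rank, is supported in the same ball, and has norm $\lesssim B_k^{-2-2i}$. Iterating these two identities gives Eq. (10). ∎

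Let $\phi$ be regular and supported in $\Omega$. Applying Eq. (9) at each level gives $Q[J\phi]=\langle\phi,H_{\rm ni}\phi\rangle$ plus one term for each cluster $D$. This term is the expectation value of $v_D$ in the state $\mathcal U_{|D|-1}\cdots\mathcal U_2\phi$.

Only configurations with $D$ isolated contribute to it. For these, the product of reflections factorizes into $J_D$ and an isometry acting on the other particles. That isometry commutes with $v_D$ and drops out. We obtain the exact identity

$$Q[J\phi]=\langle\phi,(H_{\rm ni}+V)\phi\rangle. \tag{11}$$

*Proof of part (a).* Let $d=\min\rho_C/a_{|C|}$, the minimum being over $3\le|C|\le K+1$. Let $\vartheta(d)$ decrease linearly from $\pi/2$ at $d=1$ to 0 at $d=2$, and be constant otherwise. Set $\chi=\cos\vartheta$ and $\bar\chi=\sin\vartheta$.

Take any normalized regular $\phi$, and let $\nu$ be its norm on the region $d<2$. Three estimates hold:

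- The localization error is at most $\pi^2\nu^2/(8a_3^2)\le\Lambda\nu^2$.
- Replacing $\phi$ by $\chi\phi$ changes $\langle V\rangle$ by at most $2M\nu$.
- We have $W\ge3\Lambda$ for $d<2$, and $W\ge0$ everywhere.

Drop the nonnegative term $\langle\bar\chi\phi,H_{\rm ni}\bar\chi\phi\rangle$ and apply Eq. (11) to $\chi\phi$. This gives

$$\langle\phi,H_b\phi\rangle\ge Q[J\chi\phi]+2\Lambda\nu^2-2M\nu+\frac{M^2}{\Lambda}\ge Q[J\chi\phi]+\Lambda\|\bar\chi\phi\|^2. \tag{12}$$

The map $\phi\mapsto(J\chi\phi,\bar\chi\phi)$ is a linear isometry. The min–max principle for $H\oplus\Lambda$ proves part (a). ∎

### Short-distance behavior of the eigenstates

Fix an integer $j$. Choose an even Schwartz function $F$ whose Fourier transform is supported in $[-1,1]$ and which satisfies $F(y)=1+O(y^{2j})$. We write $F_\delta(H)=F(\delta\sqrt H)$.

The locality of $Q$ implies, by Davies' argument, the Davies–Gaffney heat kernel estimate. This estimate is equivalent to finite propagation speed for $\cos(t\sqrt H)$ [13]. In our units the speed is less than one. The same holds for $\tilde H_C$, and two consequences follow.

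**(F1)** The support of $F_\delta(H)g$ lies within distance $\delta$ of the support of $g$.

**(F2)** Suppose that the $\delta$-neighborhood $O'$ of a set $O$ stays away from the contacts dropped in $\tilde H_C$. Then $F_\delta(H)g=F_\delta(\tilde H_C)(1_{O'}g)$ on $O$.

To see (F2), evolve a test function supported in $O$ with $\cos(t\sqrt{\tilde H_C})$. For $|t|\le\delta$ it stays in $O'$, so its antisymmetrization solves the wave equation for $H$. Pairing with $g$ and integrating against the Fourier transform of $F$ gives the claim.

Let $\Delta_B^m(g)$ be the $L^2$ distance, on the region $\rho_C<B$, from $g$ to the functions that belong to $Y_C^m$ for fixed values of the remaining coordinates. Appendix B proves

$$\Delta_B^m\big(F_\delta(\tilde H_C)g\big)\lesssim(B/\delta)^{m+1}\|g\|\qquad(0<B\le\delta\le1). \tag{13}$$

**Lemma 2.** *Let $\Psi$ be a normalized eigenstate of $H$, let $\sigma=\sigma_K$, and let $0<\alpha<\sigma$. For every cluster with $|C|\ge K$ and all $B\le1$,*

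$$\Delta_B^\sigma(\Psi)\lesssim B^{\alpha+1}. \tag{14}$$

*For $|C|>K$, the left side is the norm of $\Psi$ on $\rho_C<B$.*

*Proof.* Let $E$ be the energy of $\Psi$. Choose $\delta_0\le1$ such that $F(\delta\sqrt E)\ge1/2$ for $\delta\le\delta_0$. We may assume $B\le\delta_0$.

We use downward induction on $|C|$. Let $R$ be the distance from $\vec X_C$ to the nearest particle outside $C$, with $R=\infty$ if there is none. Since $R$ does not depend on the internal coordinates of $C$, different ranges of $R$ can be estimated separately.

If $R<10B$ and $\rho_C<B$, some cluster of size $|C|+1$ has hyperradius $\lesssim B$. This region contributes $\lesssim B^{\alpha+1}$ by induction.

Next let $O=\{\rho_C<B,\ 10\delta\le R<20\delta\}$, with $\delta=2^iB\le\delta_0$. On its $\delta$-neighborhood, $\rho_C<2\delta$ and $8\delta\le R\le22\delta$. Thus (F2) applies, and by induction $\|1_{O'}\Psi\|\lesssim\delta^{\alpha+1}$. Since $\Psi=F_\delta(H)\Psi/F(\delta\sqrt E)$, Eq. (13) bounds the contribution of $O$ by a constant times

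$$(B/\delta)^{\sigma+1}\delta^{\alpha+1}=2^{-i(\sigma-\alpha)}B^{\alpha+1}.$$

These contributions are summable. In the remaining region $R\ge10\delta_0$, the same argument with $\delta=\delta_0$ and $\|\Psi\|=1$ gives $\lesssim B^{\sigma+1}$. This last case also starts the induction. ∎

### The range error

*Proof of part (b).* Choose $\alpha$ with $p/2<\alpha<\sigma_K$, take $2j\ge m+1$, and put

$$\eta=B_{K+1}^{\alpha+1}+q^{m+1}.$$

Let $\Psi$ be a normalized state in the span of the lowest $n$ eigenstates of $H$. We construct a regular state $\phi$, depending linearly on $\Psi$, with $J\phi$ close to $\Psi$.

Let $I_k$ be the indicator function of the region where all $k$-clusters have $\rho\ge B_k/4$. Starting from the largest clusters, define

$$u_{K+1}=\Psi,\qquad f_k=F_{a_k}(H)\,I_ku_k,\qquad u_{k-1}=\mathcal U_{k-1}f_k,$$

and end with $\phi=f_2$.

By (F1), each filter moves the support by at most $a_k$, and each reflection moves it by at most $\sqrt{2N}B_k$. For small $q$, it follows that $f_k$ is supported where $\rho_C\ge B_{|C|}/8$ for all $k\le|C|\le K+1$. Hence every step is well defined. The final state $\phi$ is supported in $\Omega$ and vanishes near all contacts, so it is regular.

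We claim that

$$\|(1-I_k)u_k\|\lesssim\eta,\qquad\|H^ju_k\|\lesssim B_k^{-2j}. \tag{15}$$

The second bound is immediate for $k=K+1$. For smaller $k$, it follows from Eq. (10) and $\|H^if_{k+1}\|\lesssim a_{k+1}^{-2i}$.

Whenever Eq. (15) holds at level $k$, we can write

$$e_k\equiv f_k-u_k=-F_{a_k}(H)(1-I_k)u_k+[F_{a_k}(H)-1]u_k.$$

The spectral theorem and $(a_k/B_k)^{2j}\le q^{m+1}$ then give

$$\|e_k\|\lesssim\eta,\qquad Q[e_k]^{1/2}\lesssim\eta/a_k. \tag{16}$$

It remains to prove the first bound in Eq. (15). For $k=K+1$, it is Lemma 2. For $k\le K$, Eq. (5) and the unitarity of the reflections on each cell show that

$$\|1_{\rho_C<B_k/4}\,u_k\|\le\Delta_{B_k}^{m_k}(f_{k+1}).$$

For $k=K$, the right side is at most $\|e_{K+1}\|+\Delta_{B_K}^{\sigma_K}(\Psi)$. This is $\lesssim\eta$ by Eq. (16) and Lemma 2.

For $k<K$, the support property of $f_{k+1}$ implies $R>10a_{k+1}$ wherever $\rho_C<B_k$ and $f_{k+1}\ne0$. We can therefore apply (F2) and Eq. (13) with $\delta=a_{k+1}$. They give $\Delta_{B_k}^m(f_{k+1})\lesssim q^{m+1}$. This proves Eqs. (15) and (16) at every level.

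Because $\mathcal U_k^2=1$, the errors telescope:

$$e\equiv J\phi-\Psi=e_{K+1}+\sum_{k=2}^K\mathcal U_K\cdots\mathcal U_ke_k.$$

Equation (9), together with $\|v\|\lesssim b^{-2}$, yields

$$Q[e]^{1/2}\lesssim\frac{\eta}{qb}=b^{(\alpha+1)[1-(2K-2)\epsilon]-1-\epsilon}+b^{\epsilon m-1}.$$

For sufficiently small $\epsilon$ and $m\ge(1+p/2)/\epsilon$, both exponents are at least $p/2$. Hence $Q[e]\lesssim b^p$, and $\|e\|^2\lesssim b^p$ by Eq. (2).

Let $\Psi_<$ be the component of $\Psi$ with energy strictly below $E_n$. For suitable constants $c_1,c_2>0$,

$$Q[J\phi]-E_n\|J\phi\|^2\le-c_1\|\Psi_<\|^2+c_2\|\Psi_<\|\,\|e\|+Q[e]\lesssim b^p.$$

On the support of $\phi$, we have $W\lesssim\Lambda e^{-1/(256q^2)}$, which is smaller than any power of $b$. Also, $M^2/\Lambda\lesssim b^p$. Equation (11) now gives

$$\langle\phi,H_b\phi\rangle\le(E_n+cb^p)\|\phi\|^2.$$

For small $b$ the map $\Psi\mapsto\phi$ is injective, so this holds on an $n$-dimensional space. The min–max principle and part (a) give Eq. (8). All maps used commute with rotations and parity, which proves the statement about symmetry sectors. ∎

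The theorem also controls wave functions. If $\phi_b$ is a normalized ground state of $H_b$, Eqs. (8) and (12) show that $J\chi\phi_b$ lies within $O(b^{p/2})$ of the zero-range ground state space.

For an ECG calculation, the finitely many form factors of $V$ can be expanded in Gaussians. If $\tilde V$ is the resulting interaction, adding $\|V-\tilde V\|$ to the Hamiltonian preserves part (a). The upper bound in Eq. (8) then grows by at most $2\|V-\tilde V\|$.

## IV. Conclusions

For any particle number, a bounded short-range Hamiltonian can give upper bounds to the zero-range energies of the trapped unitary Fermi gas. Its range error is governed by the lowest energy of the clusters too large to receive a reflection. Two- and three-body solutions already give fifth-order accuracy, compared with third order for the scheme of Ref. [1]. Larger clusters raise the order to at least $2K-3$.

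The result is analytic and asymptotic, and we report no new numerical energies. The ratios between the ranges were chosen to simplify the proof and are large. For $K\ge4$, the construction needs few-body hyperangular functions that are not known in closed form. How much computing time the scheme can save at practical ranges remains to be tested.

## Appendix A: Lower bound on the zero-range energy

This appendix proves Eq. (2). It adapts to the trap the argument of Goto [7], which rests on Lieb's spin-reflection positivity [14].

**A finite-dimensional inequality.** Let $h$ be a real symmetric one-body matrix, and let $\mu$ be a positive measure on real vectors $u$. Consider the interaction $-\int n_\uparrow(u)n_\downarrow(u)\,d\mu(u)$, where $n(u)=a^\dagger(u)a(u)$. We show that the ground state energy is at least $Ne_0/2$, where $e_0$ is the $(1,1)$ ground state energy.

Write a state as a matrix $X$ whose rows and columns label the configurations of the two spins. The Hamiltonian acts as

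$$\mathcal HX=\hat hX+X\hat h-\int n(u)Xn(u)\,d\mu,$$

where $\hat h$ is the second quantization of $h$. The singular value decomposition and the Cauchy–Schwarz inequality show that the energy of $X$ is at least the mean of the energies of $(XX^\dagger)^{1/2}$ and $(X^\dagger X)^{1/2}$. It therefore suffices to treat $N_1=N_2=k$, where a ground state can be chosen as a positive semidefinite matrix $X$.

Let $\varphi\ge0$ be such a ground state for $k=1$. It satisfies

$$h\varphi+\varphi h-\int\langle u,\varphi u\rangle|u\rangle\langle u|\,d\mu=e_0\varphi.$$

Temporarily add a small uniform measure on the unit sphere to $\mu$. Then $\varphi$ is positive definite, as one sees by taking the expectation value of this equation in a supposed null vector.

Let $\Gamma_k=\wedge^k\varphi$. The anticommutation relations give

$$a(u)\Gamma_ka^\dagger(u)=\langle u,\varphi u\rangle\Gamma_{k-1}-a^\dagger(\varphi u)\Gamma_{k-2}a(\varphi u)\le\langle u,\varphi u\rangle\Gamma_{k-1}.$$

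The derivative of $\Gamma_k$ in the direction $|u\rangle\langle u|$ is $a^\dagger(u)\Gamma_{k-1}a(u)$. In the direction $h\varphi+\varphi h$, it is $\hat h\Gamma_k+\Gamma_k\hat h$. Thus $\mathcal H\Gamma_k$ is bounded below by the derivative in the direction $e_0\varphi$, which equals $ke_0\Gamma_k$. Taking the trace against $X$ and using ${\rm Tr}(X\Gamma_k)>0$ proves the inequality. The added measure can now be removed.

**A regularized model.** Let $h$ be the one-body oscillator, let $u_x=e^{-\tau h}\delta_x$, and let $d\mu=\gamma\,d^3x$ with

$$\gamma^{-1}=\int_0^\infty\frac{e^{t/2}\,dt}{[4\pi\sinh(t+2\tau)]^{3/2}}=\frac{2e^{-2\tau}}{(4\pi)^{3/2}\sqrt{\sinh2\tau}}.$$

Call the resulting Hamiltonian $H^\tau$. For two particles, the interaction is a rank-one operator in the relative coordinate times a center-of-mass factor that is at most one. By Mehler's formula, the integral above is exactly the condition that the rank-one problem has relative energy $1/2$. Hence $e_0\ge2$. Projecting onto finitely many oscillator shells and then removing the projection gives $H^\tau\ge N$.

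**The zero-range limit.** Take $\Psi\in\mathcal D$. We may assume that $\Psi$ vanishes near simultaneous contacts of two pairs. Indeed, a logarithmic cutoff in $r_{ij}^2+r_{kl}^2$ between $\varepsilon^2$ and $\varepsilon$ costs $O(1/|\ln\varepsilon|)$.

Let $A_{ij}$ be the coefficient of $1/r_{ij}$ at contact, and put $\Psi_\tau=e^{-\tau H_{\rm ni}}\Psi$. As a distribution,

$$H_{\rm ni}\Psi=\Xi+4\pi\sum A_{ij}\,\delta(\vec r_{ij}),$$

where $\Xi$ is the pointwise part. Smoothing the pair $ij$ for a time $2\tau$, and the other particles for a time of order $\tau$, gives the contact value $A_{ij}/\sqrt{2\pi\tau}+O(\sqrt\tau)$. There is no constant term, because odd terms in $\vec r_{ij}$ average to zero.

Since $\gamma=4\pi\sqrt{2\pi\tau}\,[1+O(\tau)]$, the interaction energy cancels the contribution of the delta functions:

$$\langle\Psi_\tau,H^\tau\Psi_\tau\rangle=\langle\Xi,\Psi_{2\tau}\rangle+O(\sqrt\tau).$$

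In the remaining integral, the most singular term is odd in $\vec r_{ij}$ and integrates to zero. The rest is dominated by a multiple of $r_{ij}^{-2}$. The limit is therefore $Q[\Psi]$, and $Q[\Psi]\ge N\|\Psi\|^2$.

The form is closable. Functions in $\mathcal D$ whose numerators are independent of $\vec r_{ij}$ near each contact are dense in the form norm, and on them $Q$ comes from a symmetric operator.

**Discreteness.** Equations (2) and (3) give $H_C\ge1/(8\rho_C^2)$ for $|C|\ge3$. By Eq. (1), a normalized state of bounded energy has weight $\lesssim B^2/\delta^2$ on $\{\rho_C<B,\ R>\delta\}$ for $B\ll\delta\le1$. The part with $R\le\delta$ lies near a larger cluster. Downward induction shows that such states have uniformly small weight near all coincidences of three or more particles of mixed spin. Elsewhere, the weighted Sobolev form above is locally compactly embedded in $L^2$, and the trap controls large distances. The spectrum is therefore discrete.

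## Appendix B: Proof of Eq. (13)

In channel $s$, the heat kernel of Eq. (3) with respect to $\rho'd\rho'$ is

$$G_t(\rho,\rho')=\frac{1}{\sinh t}\exp\Big[-\frac{\rho^2+\rho'^2}{2}\coth t\Big]I_s\Big(\frac{\rho\rho'}{\sinh t}\Big),$$

where $I_s$ is the modified Bessel function. Let $B^2<t\le1$ and $\rho_0=2\sqrt t$.

The function $\rho^{-s}G_t(\rho,\cdot)$ is entire in $\rho^2$, with values in $L^2(\rho'd\rho')$. The power series of $I_s$ has positive coefficients, and $\rho_0^2\coth t$ is bounded. On the circle $|\rho|=\rho_0$, the norm of this function is therefore

$$\lesssim\rho_0^{-s}\,G_{2t}(\rho_0,\rho_0)^{1/2}\lesssim\rho_0^{-s}\,t^{-1/2}.$$

The constants are uniform in $s\ge-1/2$, because the Bessel argument $4t/\sinh2t$ lies between 1 and 2.

Remove from $G_t$ the terms $\rho^{s+2i}$ with $s+2i<m$. By Cauchy's estimate, the remainder has norm $\lesssim(\rho/\rho_0)^mt^{-1/2}$ for $\rho\le B$. Integrating its square over $\rho<B$ bounds the operator norm in each channel. Since the channels are orthogonal,

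$$\Delta_B^m(e^{-tH_C}g)\lesssim\Big(\frac{B^2}{\min(t,1)}\Big)^{(m+1)/2}\|g\|. \tag{B1}$$

For $t\le B^2$ this bound is trivial, and for $t>1$ it follows from the case $t=1$.

Choose an integer $\ell>(m+1)/2$. The operators $H_C$ and $\tilde H_C$ commute and satisfy $0\le H_C\le\tilde H_C$. Hence $F_\delta(\tilde H_C)g=(1+\delta^2H_C)^{-\ell}g'$ with $\|g'\|\lesssim\|g\|$. Inserting Eq. (B1) into

$$(1+\delta^2H_C)^{-\ell}=\frac1{(\ell-1)!}\int_0^\infty z^{\ell-1}e^{-z}\,e^{-z\delta^2H_C}\,dz$$

gives Eq. (13). ∎
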